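\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cS}{\mathcal{S}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Planar Green's function by a mean value formula]{Green's function for planar nondivergence elliptic operators by a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong and Kim that a planar elliptic operator in non-divergence form, with coefficients of Dini mean oscillation, has a Green's function in BMO that obeys the same pointwise bounds as that of the Laplacian.
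The main estimate follows from a telescoping mean value formula and a barrier.
One argument covers both of their sets of hypotheses, and it shows that their $L^2$ oscillation condition on $C^{1,1}$ domains can be dropped.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\bR^2$ be a bounded domain, and let
\[
Lu=\sum_{i,j=1}^2 a^{ij}(x)D_{ij}u=\tr(\bA D^2u).
\]
The matrix $\bA=(a^{ij})$ is a measurable function on $\bR^2$. For a fixed $\nu\in(0,1]$, it takes its values in the compact convex set
\begin{equation}\label{ell}
\cS_\nu=\{S\in\bR^{2\times2}: S=S^{\mathsf T},\ \nu I\le S\le\nu^{-1}I\}.
\end{equation}
Write $\Omega(x,r)=\Omega\cap B(x,r)$ and $d_x=\dist(x,\partial\Omega)$, let $\bar\bA_E$ be the average of $\bA$ over $E$, and put
\[
\omega_\bA(r,x)=\fint_{\Omega(x,r)}\abs{\bA-\bar\bA_{\Omega(x,r)}},\qquad
\omega_\bA(r)=\sup_{x\in\overline\Omega}\omega_\bA(r,x).
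\]
The coefficients have \emph{Dini mean oscillation} in $\Omega$ when
\begin{equation}\label{dini}
\int_0^1\frac{\omega_\bA(t)}{t}\,dt<\infty.
\end{equation}

Dong and Kim \cite{DK21} constructed the Green's function of such an operator, proved that it lies in $\mathsf{BMO}(\Omega)$, and bounded it and its first two derivatives pointwise. The purpose of this article is to give a simpler proof of their result.

Continuity of $\bA$ alone does not give the classical bounds for the Green's function \cite{Bauman84}.
In dimensions $n\ge3$, Hwang and Kim \cite{HK20} proved these bounds under \eqref{dini}.
A second method was found by Kim and Lee \cite{KL21} and refined in \cite{DKL22}, where it is pointed out that the proofs do not apply in the plane.
For $n=2$, it is observed in \cite{DK21} that the logarithmic bound also follows from Bauman's estimates for the normalized Green's function \cite{Bauman85} and the adjoint Harnack inequality of \cite{DEK18}.
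The later planar work \cite{DKK25}, which allows lower-order terms, starts from the Green's function of \cite{DK21}.
We know of no earlier proof of the full result other than the original one.

The formal adjoint of $L$ is $L^*u=\sum_{i,j}D_{ij}(a^{ij}u)$.
Set $X_q=W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$.
For $f\in L^p(\Omega)$ with $1<p<\infty$, the \emph{adjoint solution} of
\begin{equation}\label{adj}
L^*u=f\;\text{ in }\;\Omega,\qquad u=0\;\text{ on }\;\partial\Omega
\end{equation}
is the function $u\in L^p(\Omega)$ such that
\begin{equation}\label{dual}
\int_\Omega u\,Lv=\int_\Omega fv\quad\text{for all }v\in X_{p'},\qquad p'=\frac{p}{p-1}.
\end{equation}
Atoms and the norm $\norm{\cdot}_*$ of $\mathsf{BMO}(\Omega)$ are those of \cite{DK21} and are recalled in Section~\ref{sec2}.

\begin{theorem}\label{thm1}
Suppose that $\Omega\subset\bR^2$ is a bounded $C^{1,1}$ domain and that $\bA$ takes values in $\cS_\nu$ and satisfies \eqref{dini}.
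There is a unique continuous function $G$ on $\{(x,y)\in\Omega\times\Omega:x\ne y\}$ such that, for every $f\in L^p(\Omega)$ with $1<p<\infty$, the adjoint solution of \eqref{adj} is the continuous function
\begin{equation}\label{rep1}
u(y)=\int_\Omega G(x,y)f(x)\,dx,\qquad y\in\Omega.
\end{equation}
The function $G^*(x,y)=G(y,x)$ is the Green's function of $L^*$, in the sense that if $v\in X_q$ with $1<q<\infty$ and $Lv=f$, then
\begin{equation}\label{rep2}
v(x)=\int_\Omega G(x,y)f(y)\,dy,\qquad x\in\Omega.
\end{equation}
For distinct $x,y\in\Omega$ we have, with $C=C(\nu,\Omega,\omega_\bA)$,
\begin{gather}
\label{bmo}\norm{G(\cdot,y)}_*\le C,\\
\label{log}\abs{G(x,y)}\le C\left(1+\log\frac{\diam\Omega}{\abs{x-y}}\right),\\
\label{grad}\abs{D_xG(x,y)}\le C\abs{x-y}^{-1},\\
\label{hess}\abs{D_x^2G(x,y)}\le C\abs{x-y}^{-2}\quad\text{if }\abs{x-y}<d_y/2.
\end{gather}
If $\Omega$ is a $C^{2,\alpha}$ domain for some $\alpha>0$, then \eqref{hess} holds for all distinct $x,y\in\Omega$.
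\end{theorem}

This contains Theorems~1.1 and~1.2 of \cite{DK21}.
The first of those treats $C^{1,1}$ domains but imposes the Dini condition on the $L^2$ mean oscillation, which is strictly stronger than \eqref{dini} by \cite[Appendix~A]{DKL26}.
The second assumes \eqref{dini} but requires a $C^{2,\alpha}$ domain for all its conclusions.

As in \cite{DK21}, the difficulty lies in a uniform bound for adjoint solutions. The next statement contains Theorem~1.3 of that paper.

\begin{theorem}\label{thm2}
Let $\Omega$ be a bounded $C^{1,1}$ domain and let $\bA$ be as in Theorem~\ref{thm1}.
For $f\in L^p(\Omega)$ with $1<p<\infty$, the adjoint solution $u$ of \eqref{adj} has a continuous representative in $\Omega$, and
\[
\abs{u}\le C(p,\nu,\Omega,\omega_\bA)\,\norm{f}_{L^p(\Omega)}.
\]
If $f$ is an atom, then $\abs u\le N_0=N_0(\nu,\Omega,\omega_\bA)$.
\end{theorem}

We close this section by comparing the two proofs.
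In \cite{DK21}, the bound for atoms comes from a Campanato iteration.
At each scale $u$ is split into three parts by solving auxiliary boundary value problems.
The part generated by the atom is estimated through Green's functions of the sets $\Omega(x,r)$, in a number of cases that depend on the position of the atom.
A second iteration absorbs $\norm{u}_{L^\infty}$, which is known to be finite from the boundary continuity theorem for adjoint solutions in \cite{DEK18}.
To reach \eqref{dini}, the scheme is then repeated in $L^{1/2}$ with a weak type-$(1,1)$ estimate.

None of these steps is needed here.
We insert explicit functions $\varphi_j\in C_c^\infty(\Omega)$ into \eqref{dual}.
They are chosen so that $L\varphi_j$ is the difference of two consecutive terms of an approximate identity, up to an error whose $L^1$ norm is controlled by the mean oscillation of $\bA$.
Summing over $j$ compares $u(y)$ with an average of $u$ at a scale proportional to $d_y$, and a barrier bounds that average.
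The regularity theory for equations with Dini mean oscillation coefficients enters only in \eqref{hess}, through the same local $C^2$ estimates that \cite{DK21} quotes.
The barrier uses the maximum principle, so we do not treat the extension to systems mentioned in a remark in \cite{DK21}.

Several ideas are borrowed.
The passage from atoms to \eqref{bmo}, and from there to the derivative bounds, follows \cite{DK21}, which adapts Taylor, Kim, and Brown \cite{TKB13}.
The sum of the $\varphi_j$ is a variant of Levi's classical parametrix; see Sj\"ogren \cite{S73} for the potential theory of $L^*$ with H\"older coefficients.
Freezing $\bA$ at its average on each scale and absorbing a supremum norm are features of \cite{DK17}.
The closest relative of our formula that we know is in the proof of \cite[Lemma~3.3]{DKL26}, where dyadic averages of $\bA$ give an approximate parabolic fundamental solution with a small error in $L^1$.
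The barrier is the usual one for an exterior ball.

\section{Notation and standard facts}\label{sec2}

Unless stated otherwise, $C$ denotes a constant depending only on $\nu$, $\Omega$, and $\omega_\bA$.
For $w\in L^1(\Omega)$, $x\in\overline\Omega$, and $r>0$, let $\bar w_{x,r}$ be the average of $w$ over $B(x,r)$ if $r<d_x$, and let $\bar w_{x,r}=0$ if $r\ge d_x$.
The norm of $\mathsf{BMO}(\Omega)$ is
\[
\norm{w}_*=\sup_{x\in\overline\Omega,\ r>0}\ \fint_{\Omega(x,r)}\abs{w-\bar w_{x,r}}.
\]
Only radii $r\le\diam\Omega$ matter, and for these $\abs{\Omega(x,r)}\ge c(\Omega)r^2$.
An \emph{atom} is a function $a$ that vanishes outside some $\Omega(x,r)$ and satisfies $\abs a\le\abs{\Omega(x,r)}^{-1}$ and $\bar a_{x,r}=0$.
With suprema taken over all atoms, we have
\begin{equation}\label{atoms}
\sup_a\Abs{\int_\Omega aw}\le\norm{w}_*\le2\sup_a\Abs{\int_\Omega aw}.
\end{equation}
The first inequality holds because $\int aw=\int a(w-\bar w_{x,r})$.
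For the second, put $s=\sgn(w-\bar w_{x,r})$ and take $a=(s-\bar s_{x,r})\chi_{\Omega(x,r)}/(2\abs{\Omega(x,r)})$.

By \eqref{dini}, $\bA$ agrees a.e.\ in $\Omega$ with a uniformly continuous function whose modulus of continuity is controlled by $\omega_\bA$ \cite[Appendix]{HK20}.
Hence $L:X_q\to L^q(\Omega)$ is an isomorphism for $1<q<\infty$ \cite[Theorem~9.15]{GT}.
In particular, if $h$ is bounded, then $L^{-1}h$ belongs to every $X_q$.
By transposition, the adjoint solution of \eqref{adj} exists, is unique, and does not depend on the choice of $p$.

In Section~\ref{sec3} we use two known local estimates for the equation $Lw=0$.
Let $x\in\overline\Omega$ and $0<r\le\diam\Omega$. Suppose that $w\in W^{2,4}(\Omega(x,r))$ satisfies $Lw=0$ in $\Omega(x,r)$ and $w=0$ on $\partial\Omega\cap B(x,r)$.
Then, with norms taken over $\Omega(x,r/2)$,
\begin{equation}\label{loc1}
\norm{w}_{L^\infty}+r\norm{Dw}_{L^\infty}+r^{3/2}\norm{D^2w}_{L^4}\le C\fint_{\Omega(x,r)}\abs w.
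\end{equation}
This combines the local $W^{2,4}$ estimates and the local maximum principles \cite[Theorems~9.11, 9.13, 9.20, 9.26]{GT} with the Sobolev embedding.
If in addition $B(x,r)\subset\Omega$, or if $\Omega$ is a $C^{2,\alpha}$ domain, then $w$ is $C^2$ near $x$ and
\begin{equation}\label{loc2}
r^2\abs{D^2w(x)}\le C\fint_{\Omega(x,r)}\abs w.
\end{equation}
This is the scaled form of the interior $C^2$ estimate in \cite[Theorem~1.6 and its proof]{DK17} and of the boundary $C^2$ estimate in \cite[Lemma~2.18]{DEK18}, with the integral norm of $D^2w$ bounded by \eqref{loc1}.
(Flattening a $C^{2,\alpha}$ boundary produces a right-hand side that is a product of $\bA$ and a H\"older continuous function controlled by \eqref{loc1}. It therefore has Dini mean oscillation, as the boundary estimate requires.)

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

We assume Theorem~\ref{thm2}, which is proved in the next section.
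Fix $y\in\Omega$.
The map $f\mapsto u(y)$ is a bounded linear functional on $L^p(\Omega)$ for every $p\in(1,\infty)$.
It is therefore represented by a function $G(\cdot,y)\in\bigcap_{q<\infty}L^q(\Omega)$, unique up to a null set.
This gives \eqref{rep1} and the uniqueness assertion.
Taking $f$ to be an atom and using \eqref{atoms}, we get $\norm{G(\cdot,y)}_*\le2N_0$, which is \eqref{bmo}.

For $0<\rho<d_y$, let $v_\rho=L^{-1}\bigl(\chi_{B(y,\rho)}/\abs{B(y,\rho)}\bigr)$.
For every $f\in L^2(\Omega)$, \eqref{dual} gives
\[
\int_\Omega fv_\rho=\fint_{B(y,\rho)}u\to u(y)\quad\text{as }\rho\to0.
\]
Thus $v_\rho\to G(\cdot,y)$ weakly in $L^2(\Omega)$.
By \eqref{loc1}, the $v_\rho$ stay bounded in $W^{2,4}$ outside any neighborhood of $y$.
So, away from $y$, the function $G(\cdot,y)$ is in $W^{2,4}$, satisfies $LG(\cdot,y)=0$, and vanishes on $\partial\Omega$.
We take its representative in $C^1(\overline\Omega\setminus\{y\})$.

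Given $x\in\Omega\setminus\{y\}$, set
\[
r=\tfrac12\abs{x-y},\qquad w=G(\cdot,y)-\overline{G(\cdot,y)}_{x,r}.
\]
The subtracted constant is zero whenever $B(x,r)$ meets $\partial\Omega$, so $w$ satisfies the hypotheses of \eqref{loc1}.
Moreover, $\fint_{\Omega(x,r)}\abs w\le C$ by \eqref{bmo}.
Hence \eqref{loc1} gives \eqref{grad}.
If $\abs{x-y}<d_y/2$, then $B(x,r)\subset\Omega$, and \eqref{loc2} gives \eqref{hess}.
In a $C^{2,\alpha}$ domain, \eqref{loc2} applies for every $x\ne y$.

Starting at $x$, move in the direction $x-y$ until the first point $x'\in\partial\Omega$.
Since $G(x',y)=0$, integrating \eqref{grad} along this segment yields
\[
\abs{G(x,y)}\le C\log\frac{\abs{x'-y}}{\abs{x-y}},
\]
and \eqref{log} follows.

If $y_k\to y$ in $\Omega$, then $G(\cdot,y_k)\to G(\cdot,y)$ weakly in $L^2(\Omega)$, by \eqref{rep1} and the continuity of $u$.
By \eqref{log}, \eqref{grad}, and the Arzel\`a--Ascoli theorem, the convergence is locally uniform in $\Omega\setminus\{y\}$.
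Thus $G$ is jointly continuous off the diagonal.

It remains to prove \eqref{rep2}.
By \eqref{log}, $G(x,\cdot)$ is bounded in $L^{q'}(\Omega)$ uniformly in $x$.
Let $g\in L^\infty(\Omega)$, and let $u$ be the adjoint solution with right-hand side $g$.
By \eqref{dual}, \eqref{rep1}, and Fubini's theorem,
\[
\int_\Omega gv=\int_\Omega uf=\int_\Omega g(x)\int_\Omega G(x,y)f(y)\,dy\,dx.
\]
So \eqref{rep2} holds for a.e.\ $x$.
Its left side is continuous by the Sobolev embedding.
Its right side is also continuous: if $x_k\to x$, then $G(x_k,\cdot)\to G(x,\cdot)$ almost everywhere, and hence weakly in $L^{q'}(\Omega)$.
Therefore \eqref{rep2} holds for every $x\in\Omega$.
\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

In the two lemmas below, $\bA$ may be any $\cS_\nu$-valued function that is uniformly continuous in $\Omega$. \emph{The constants in these lemmas and their proofs depend only on $\nu$ and $\Omega$}, and on $q$ where indicated.
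The first lemma is the mean value formula. Its proof is at the end of the section.

\begin{lemma}\label{lem-mean}
Let $B(y,2r)\subset\Omega$.
There are functions $K_{y,r}$ and $\Gamma_{y,r}$, vanishing outside $B(y,r)$, with the following properties.
The function $K_{y,r}(x)$ is continuous in $(x,y)$, and
\begin{equation}\label{kernels}
\abs{K_{y,r}}\le Cr^{-2},\qquad
\norm{\Gamma_{y,r}}_*\le C,\qquad
\norm{\Gamma_{y,r}}_{L^q}\le C_q\,r^{2/q}\quad(1\le q<\infty).
\end{equation}
If the adjoint solution $u$ of \eqref{adj} is bounded and $y$ is a Lebesgue point of $u$, then
\begin{equation}\label{mean}
\Abs{u(y)-\int_\Omega uK_{y,r}-\int_\Omega f\,\Gamma_{y,r}}
\le C_1\norm{u}_{L^\infty(\Omega)}\int_0^{2r}\frac{\omega_\bA(t,y)}{t}\,dt.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem-bar}
If $y\in\Omega$ and $\abs h\le d_y^{-2}\chi_{B(y,d_y)}$, then $\abs{L^{-1}h}\le C$ in $\Omega$.
\end{lemma}

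\begin{proof}
Write $d=d_y$ and $v=L^{-1}h$.
By the uniform exterior ball condition, there is a ball $B(z,\delta d)$ disjoint from $\Omega$, with $\abs{z-y}\le2d$ and $\delta=\delta(\Omega)\in(0,1]$.
Let $\beta=2\nu^{-2}$ and $b(x)=(d/\abs{x-z})^\beta$, so that $0<b\le\delta^{-\beta}$ on $\overline\Omega$.
With $e=(x-z)/\abs{x-z}$, we have
\[
Lb=\frac{\beta d^\beta}{\abs{x-z}^{\beta+2}}\bigl((\beta+2)\,\bA e\cdot e-\tr\bA\bigr)
\ge\frac{2\nu\beta d^\beta}{\abs{x-z}^{\beta+2}}.
\]
Since $\abs{x-z}\le3d$ on $B(y,d)$, it follows that $Lb\ge c\abs h$ in $\Omega$, where $c=2\nu\beta\,3^{-\beta-2}$.
Thus $L(b\pm cv)\ge0$, and the maximum principle \cite[Theorem~9.1]{GT} gives $b\pm cv\le\delta^{-\beta}$.
Hence $\abs v\le\delta^{-\beta}/c$.
\end{proof}

We now prove the theorem.
Assume either that $\norm{f}_{L^p(\Omega)}\le1$, in which case constants may depend on $p$, or that $f$ is an atom, in which case we take $p=2$.
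By \eqref{kernels}, together with H\"older's inequality in the first case and \eqref{atoms} in the second,
\begin{equation}\label{data}
\norm{f}_{L^1(\Omega)}+\Abs{\int_\Omega f\,\Gamma_{y,r}}\le C.
\end{equation}

To absorb the right side of \eqref{mean} we need a solution that is known to be bounded, so we first smooth the coefficients.
Let $\bA_\epsilon$ be the standard mollification of $\bA$ at scale $\epsilon$; it takes values in $\cS_\nu$.
Let $L_\epsilon$ be the corresponding operator and $u_\epsilon$ the corresponding adjoint solution.
Since $\bA_\epsilon$ is smooth, $L_\epsilon$ and $L_\epsilon^*$ can be written in divergence form.
By \cite[Theorem~8.3]{GT} and transposition, $L_\epsilon^*u=f$ has a weak solution in $W^{1,2}_0(\Omega)$, and this solution is bounded by \cite[Theorem~8.15]{GT}.
Integration by parts shows that it equals $u_\epsilon$.
Thus $\norm{u_\epsilon}_{L^\infty(\Omega)}<\infty$.

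For all $\epsilon>0$, $y\in\Omega$, and $0<t\le d_y/2$, we have
\[
\omega_{\bA_\epsilon}(t,y)\le\omega_\bA(t)+Ct/d_y.
\]
Indeed, if $\epsilon\le d_y/2$, the balls $B(y-z,t)$ with $\abs z\le\epsilon$ lie in $\Omega$, and the left side is at most $\sup_{\abs z\le\epsilon}\omega_\bA(t,y-z)$.
If $\epsilon>d_y/2$, we use $\abs{D\bA_\epsilon}\le C/\epsilon$ instead.
By \eqref{dini}, we can therefore fix $\theta=\theta(\nu,\Omega,\omega_\bA)\in(0,\frac14]$ so that, for all $y$ and $\epsilon$,
\[
C_1\int_0^{2\theta d_y}\frac{\omega_{\bA_\epsilon}(t,y)}{t}\,dt
\le C_1\int_0^{2\theta\diam\Omega}\frac{\omega_\bA(t)}{t}\,dt+C\theta\le\frac12.
\]

Apply both lemmas to $L_\epsilon$, with $r=\theta d_y$.
By \eqref{dual}, \eqref{kernels}, and Lemma~\ref{lem-bar},
\[
\Abs{\int_\Omega u_\epsilon K_{y,r}}=\Abs{\int_\Omega f\,L_\epsilon^{-1}K_{y,r}}\le C\theta^{-2}\norm{f}_{L^1(\Omega)}.
\]
So \eqref{mean} and \eqref{data} give
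\[
\abs{u_\epsilon(y)}\le C+\tfrac12\norm{u_\epsilon}_{L^\infty(\Omega)}\quad\text{for a.e. }y\in\Omega.
\]
Hence $\norm{u_\epsilon}_{L^\infty(\Omega)}\le2C$, uniformly in $\epsilon$.
For each $v\in X_{p'}$ we have $L_\epsilon v\to Lv$ in $L^1(\Omega)$ as $\epsilon\to0$.
Thus any weak-$*$ limit point of $u_\epsilon$ in $L^\infty(\Omega)$ satisfies \eqref{dual}, and so equals $u$.
This proves both bounds in the theorem.

Now that $u$ is bounded, Lemma~\ref{lem-mean} applies to $L$ itself.
Almost everywhere on $\{y\in\Omega:d_y>2r\}$, it shows that $u$ differs from the continuous function $y\mapsto\int_\Omega uK_{y,r}$ by at most
\[
Cr^{2/p'}\norm{f}_{L^p(\Omega)}+C_1\norm{u}_{L^\infty(\Omega)}\int_0^{2r}\frac{\omega_\bA(t)}{t}\,dt.
\]
This tends to zero with $r$, so $u$ has a continuous representative in $\Omega$.
Only the mean value formula remains to be proved.

\begin{proof}[Proof of Lemma~\ref{lem-mean}]
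Fix $\Phi\in C^\infty(\bR^2)$ with $\Phi(x)=\frac1{2\pi}\log\abs x$ for $\abs x\ge\sqrt\nu/2$, and set
\[
k=\Delta\Phi,\qquad\varphi(x)=\Phi(2x)-\Phi(x)-\frac{\log2}{2\pi}.
\]
Both functions vanish for $\abs x\ge\sqrt\nu/2$. We have $\int k=1$ by the divergence theorem, and $\Delta\varphi(x)=4k(2x)-k(x)$.
For $S\in\cS_\nu$ and $t>0$, define
\[
k_{S,t}(x)=\frac{1}{t^2\sqrt{\det S}}\,k\Bigl(S^{-1/2}\,\frac{x-y}{t}\Bigr),\qquad
\varphi_{S,t}(x)=\frac{1}{\sqrt{\det S}}\,\varphi\Bigl(S^{-1/2}\,\frac{x-y}{t}\Bigr).
\]
These functions belong to $C_c^\infty(B(y,t))$. They satisfy $\int k_{S,t}=1$, $\abs{k_{S,t}}\le Ct^{-2}$, and $\abs{D^m\varphi_{S,t}}\le Ct^{-m}$ for $m=0,1,2$. Moreover,
\begin{equation}\label{frozen}
\tr(SD^2\varphi_{S,t})=k_{S,t/2}-k_{S,t},\qquad
\norm{k_{S,t}-k_{S',t}}_{L^1}\le C\abs{S-S'}.
\end{equation}
The identity is the chain rule. The inequality reduces by scaling to $t=1$, where it holds because $k_{S,1}$ depends smoothly on $S$ in the compact convex set \eqref{ell}.

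For $j\ge0$, let
\[
r_j=2^{-j}r,\qquad S_j=\bar\bA_{B(y,r_j)},\qquad k_j=k_{S_j,r_j},\qquad\varphi_j=\varphi_{S_j,r_j},
\]
and define
\[
K_{y,r}=k_0,\qquad\Gamma=\Gamma_{y,r}=\sum_{j=0}^\infty\varphi_j.
\]
The assertions about $K_{y,r}$ hold because $S_0$ depends continuously on $y$.
Since $\norm{\varphi_j}_{L^q}\le Cr_j^{2/q}$ and $\norm{D\varphi_j}_{L^1}\le Cr_j$, the series converges in $L^q$ and in $W^{1,1}$, and the last bound in \eqref{kernels} follows.

By the identity in \eqref{frozen},
\begin{equation}\label{key}
k_{j+1}-k_j-L\varphi_j=\bigl(k_{S_{j+1},r_{j+1}}-k_{S_j,r_{j+1}}\bigr)+\tr\bigl((S_j-\bA)D^2\varphi_j\bigr).
\end{equation}
Since $\abs{S_{j+1}-S_j}\le4\omega_\bA(r_j,y)$, both terms on the right have $L^1$ norm at most $C\omega_\bA(r_j,y)$.
We multiply \eqref{key} by $u$, integrate, and use \eqref{dual} with $v=\varphi_j$ to get
\[
\Abs{\int_\Omega uk_{j+1}-\int_\Omega uk_j-\int_\Omega f\varphi_j}\le C\norm{u}_{L^\infty(\Omega)}\,\omega_\bA(r_j,y).
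\]
Now sum over $j\ge0$.
We have $\int uk_j\to u(y)$ because $y$ is a Lebesgue point, and $\omega_\bA(r_j,y)\le8\omega_\bA(t,y)$ for $r_j\le t\le2r_j$.
This gives \eqref{mean}.

Finally, we bound $\norm{\Gamma}_*$. Note that
\[
\abs{D\Gamma(x)}\le C\sum_{j:\,r_j>\abs{x-y}}r_j^{-1}\le\frac{C}{\abs{x-y}}.
\]
Let $z\in\overline\Omega$ and $0<\rho\le\diam\Omega$.
If $\rho<d_z$, the Poincar\'e inequality gives
\[
\fint_{B(z,\rho)}\abs{\Gamma-\bar\Gamma_{z,\rho}}\le\frac C\rho\int_{B(z,\rho)}\frac{dx}{\abs{x-y}}\le C.
\]
If $\rho\ge d_z$, we may assume that $B(z,\rho)$ and $B(y,r)$ have a common point $x$, since otherwise $\Gamma$ vanishes on $\Omega(z,\rho)$.
Then $r\le d_x\le2\rho$, and
\[
\fint_{\Omega(z,\rho)}\abs\Gamma\le C\rho^{-2}\norm{\Gamma}_{L^1}\le C\rho^{-2}r^2\le C.
\]
This proves the lemma, and with it Theorem~\ref{thm2}.
\end{proof}

\end{document}
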